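\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{prop}{{\bf Proposition}}
\newtheorem{defn}{{\bf Definition}}
\newtheorem{fact}{{\bf Fact}}
\newtheorem{remark}{{\bf Remark}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}{\hfill $\blacksquare$ \vspace{12pt}}
\newcommand{\lord}{\succ_{{\rm LD}}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Z}{\mathbb{Z}}

\title{{\bf Teacher transfers with couples: \\ Lorenz dominance beyond convex games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishra, Sarkar, Sen, Sethuraman and Yadav (2025) show that individual teachers can be transferred from surplus to deficit schools so that the remaining deficits Lorenz dominate those of every other transfer. We show that this continues to hold when some teachers are couples, provided each couple's list of acceptable pairs of schools satisfies a simple condition. The condition is exact: a single couple that violates it can destroy existence. The achievable deficit vectors need no longer be the integer points of a convex set, and our proof replaces rounding by a procedure that merges assignments. For groups of up to $m\ge 2$ teachers who must be posted together, we show that Lorenz dominance can be achieved with $m-1$ additional teachers per surplus school and $m-2$ per deficit school. Neither number can be lowered, however large the other is made.
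\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

A planner who cares about equality usually has to choose among several ways of measuring it. The choice is unnecessary when one feasible outcome Lorenz dominates all the others. The standard theorems that guarantee such an outcome rely on resources that can be moved one unit at a time. Our aim is to show that the guarantee survives when some units come in {\sl pairs}, and to determine how much of it is lost when they come in larger groups.

Our starting point is the teacher transfer problem of \citet{MSSSY} (henceforth, MSSSY). It is motivated by India's Right to Education Act, which calls for moving teachers out of overstaffed schools and into understaffed ones. A teacher can only be sent to a school that she accepts, a surplus school cannot lose more than its surplus, and a deficit school cannot gain more than its deficit. The main theorem of MSSSY states that some transfer leaves a deficit vector that Lorenz dominates every achievable one. The underlying reason is that the achievable vectors are described by the core constraints of a convex game. The integer core of any integer-valued convex game, also called an M-convex set, has a Lorenz dominant element \citep{Tamir,FM}.

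Teachers do not always move independently of one another. A married couple may insist on being posted in the same town. Such requirements are a well-known obstacle in matching theory, and here they destroy the convex game structure. If a couple can go to either of two distant schools, the planner can add two teachers to one school or two to the other, but cannot add one to each.

Our main result, Theorem \ref{th:main}, shows that Lorenz dominance survives. Each couple lists the pairs of schools that it accepts. We identify two conditions on a list, {\sl regularity} and {\sl strong regularity}. A couple whose spouses may move alone, but must go to the same town if both move, has a strongly regular list. If all lists are strongly regular, a Lorenz dominant transfer exists. The theorem of MSSSY is the case with no couples. A couple that must be in one town at all times has a regular list. If all lists are regular, the planner can Lorenz dominate every transfer by letting each surplus school release at most one teacher too many. Even this is unnecessary when couples have their own quota. Theorem \ref{th:converse} shows that neither condition can be weakened. The two theorems therefore classify all lists that a couple could have.

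We then turn to groups of at most $m$ teachers. Exact dominance fails for $m=3$, so we ask how many new teachers must be hired to make up for the failure. Theorem \ref{th:groups} gives the answer for every $m\ge2$: $m-1$ at each surplus school and $m-2$ at each deficit school. Each number is optimal on its own.

MSSSY compute a fractional solution and round it. This cannot work with couples, because no rounding of the fractional solution need be achievable. Instead, for each integer $t$, we take a transfer that minimizes the total deficit in excess of $t$, and we merge these transfers one at a time. A merge may push a deficit above $t$. With couples it cannot push it above $t+1$, which is just enough to preserve what was achieved at the higher thresholds. The merging step is in the spirit of the theorem of \citet{MD} and the linking property of generalized polymatroids \citep{Frank}.

The closest earlier results are the general existence theorems of \citet{Tamir}, for the integer points of generalized polymatroids, and \citet{Ando}, for jump systems; see \citet{FM} for their history. \citet{SU} proves a converse. Among bounded sets that contain all the integer points of their convex hull, only M-convex sets have a least majorized element after every integer translation. Example 1 below shows that our achievable sets lie outside all of these classes. For jobs of unequal sizes, the usual tool is the rounding of \citet{LST} and \citet{BD}, which \citet{AERW} use in the same spirit to approximate all norms at once. For groups that stay in one school, and with the staffing constraints ignored, it loses up to $m-1$ teachers per deficit school. Our bound of $m-2$ is the best possible, and for couples it turns an approximate statement into an exact one.

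Section \ref{sec:model} contains the model and the three theorems. Section \ref{sec:proc} proves the existence results, and Section \ref{sec:lower} proves that they cannot be improved. Sections \ref{sec:SP} and \ref{sec:ext} deal with incentives and with two extensions. Further literature is discussed in Section \ref{sec:lit}.

\section{The model}
\label{sec:model}

The finite set of schools $N$ is the disjoint union of the surplus schools $S$ and the deficit schools $D$. Each $s\in S$ has an integer surplus $\alpha_s\ge0$, and each $d\in D$ has an integer deficit $\beta_d\ge1$. We put $\beta_s:=-\alpha_s$ and $L:=|D|$. For a vector $x$ and a set of schools $B$, we write $x(B):=\sum_{v\in B}x_v$. We also write $x^+:=\max\{x,0\}$, taken coordinatewise.

The teachers who are candidates for transfer form a finite set $T$, which is partitioned into {\sl groups}. Groups of size one and two are {\sl singles} and {\sl couples}. A {\sl posting} of a group $g$ is a vector $x\in\Z_+^N$ with $x(N)=|g|$. It records how many members work at each school. Group $g$ has an initial posting $o^g$, which uses only surplus schools, and a {\sl list} $A(g)$ of acceptable postings, which contains $o^g$. If the members have different requirements, a posting is acceptable when they can be placed in it in some acceptable way.

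An {\bf assignment} $\sigma$ selects a posting $\sigma^g\in A(g)$ for each group. It leaves school $v\in N$ with the deficit
\[
h^\sigma_v:=\beta_v-\sum_g(\sigma^g_v-o^g_v).
\]
Note that $h^\sigma(N)=\beta(N)$ for every assignment. An assignment is a {\bf transfer} if it meets two staffing constraints.
\begin{enumerate}
\item {\bf Surpluses are not overdrawn:} $h^\sigma_s\le0$ for all $s\in S$.
\item {\bf Deficits are not overfilled:} $h^\sigma_d\ge0$ for all $d\in D$.
\end{enumerate}
When every group is a single, this is the model of MSSSY, including their extension with moves between surplus schools.

\subsection{Lists}

We write a posting of a couple as an unordered pair $\{a,b\}$ of schools, where $a=b$ is allowed.

\begin{defn}
\label{def:reg}
The list of a couple is {\bf regular} if, for all schools $a,b,a',b'$ such that $\{a,b\}$ and $\{a',b'\}$ are acceptable, at least one of
\[
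\{a,a'\},\qquad \{a,b'\},\qquad \{a,a\}
\]
is acceptable. It is {\bf strongly regular} if, in addition, one of the first two is acceptable whenever $a\in S$.
\end{defn}

Two examples are worth keeping in mind.
\begin{itemize}
\item {\sl Town lists.} A group names some sets of schools, called towns, one of which contains its initial posting. Towns may overlap. The group accepts the postings in which all members work in one of these towns. For a couple, such a list is regular because $\{a,a\}$ is acceptable whenever $\{a,b\}$ is. If every town is a single school, we call the group {\sl inseparable}.

\item {\sl Town lists with solo moves.} A couple with initial posting $\{s,s'\}$ names some towns of deficit schools. Either spouse may move alone to any school in these towns. If both move, they may take any two posts in the same town. This list is strongly regular. Indeed, if $a\in D$, then $\{a,a\}$ is acceptable. If $a\in\{s,s'\}$, then $\{a',b'\}$ is either the initial posting, which contains $a$, or contains a deficit school $d$, and then $\{a,d\}$ is acceptable.
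\end{itemize}

For groups of any size we use the following condition. It says that a group can approach any target posting by leaving schools where it has more members than in the target, without withdrawing anybody from other schools.

\begin{defn}
\label{def:exch}
Let $\mu=(\mu_v)_{v\in N}$ be positive integers. A list $A$ is {\bf $\mu$-exchangeable} if for every $y\in A$ there is a function $r:A\to\Z_+$ with the following property. Whenever $x\in A$ and $x_v>y_v$, there is $x'\in A$ with
\[
r(x')<r(x),\qquad x'_v\ge x_v-\mu_v,\qquad x'_u\ge x_u\quad\forall~u\ne v.
\]
If $\mu_v=m$ for all $v$, we say that $A$ is $m$-exchangeable.
\end{defn}

This weakens the exchange axiom of M-convex sets \citep{Murota}, which are $1$-exchangeable with $r(x)=\|x-y\|_1$. Proposition \ref{pr:lists} shows that the town list of a group with at most $m$ members is $m$-exchangeable.

\subsection{The planner's objective}

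The planner cares about the post-transfer deficit vector $\beta^\sigma:=(h^\sigma_d)_{d\in D}$. Let $\Top_k(\gamma)$ be the sum of the $k$ largest coordinates of $\gamma\in\mathbb R^D$. Following MSSSY, we say that $\gamma$ {\sl Lorenz dominates} $\gamma'$, written $\gamma\lord\gamma'$, if
\[
\Top_k(\gamma)\le\Top_k(\gamma')\qquad\forall~k\in\{1,\ldots,L\}.
\]
A transfer $\sigma^\star$ is {\bf Lorenz dominant} if $\beta^{\sigma^\star}\lord\beta^\sigma$ for all transfers $\sigma$. It then minimizes the total deficit, the largest deficit, and $\sum_d\varphi(\beta^\sigma_d)$ for every increasing convex function $\varphi$ \citep{MO}. When no such transfer exists, we measure the shortfall by two allowances.

\begin{defn}
Let $p,q\ge0$ be real numbers. An assignment $\sigma^\star$ is {\bf $(p,q)$-dominant} if $h^{\sigma^\star}_s\le p$ for all $s\in S$, $h^{\sigma^\star}_d\ge0$ for all $d\in D$, and $(\beta^{\sigma^\star}-q{\bf 1})^+\lord\beta^\sigma$ for every transfer $\sigma$.
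\end{defn}

For integers $p$ and $q$, this means that the planner can match or beat every transfer by hiring at most $p$ teachers for each surplus school and at most $q$ for each deficit school. The $(0,0)$-dominant assignments are exactly the Lorenz dominant transfers. We can now state the main result.

\begin{theorem}
\label{th:main}
Suppose every group is a single or a couple.
\begin{enumerate}
\item[(i)] If all couples have strongly regular lists, then some transfer is Lorenz dominant.
\item[(ii)] If all couples have regular lists, then some assignment is $(1,0)$-dominant.
\end{enumerate}
\end{theorem}

Neither part extends to any further list. In the next statement we are free to choose the surpluses and deficits, and to add deficit schools that the couple does not accept.

\begin{theorem}
\label{th:converse}
Fix a couple, with its list and its initial posting.
\begin{enumerate}
\item[(i)] If the list is not strongly regular, there is a problem, consisting of this couple and some singles, with no Lorenz dominant transfer.
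\item[(ii)] If the list is not regular, then for every $c\ge0$ there is a problem, consisting of copies of this couple and some singles, with no $(c,c)$-dominant assignment.
\end{enumerate}
\end{theorem}

The third theorem gives the optimal allowances for larger groups.

\begin{theorem}
\label{th:groups}
Let $m\ge2$ be an integer.
\begin{enumerate}
\item[(i)] If all lists are $m$-exchangeable, then some assignment is $(m-1,m-2)$-dominant. In particular, this holds for groups of size at most $m$ with town lists.
\item[(ii)] If $p<m-1$ or $q<m-2$, there is a problem with inseparable groups of size at most $m$ in which no assignment is $(p,q)$-dominant.
\end{enumerate}
\end{theorem}

Our characterization of lists concerns couples only. For groups of three or more, we do not claim that exchangeability is necessary.

\section{A procedure to find a dominant assignment}
\label{sec:proc}

This section proves Theorem \ref{th:main} and Theorem \ref{th:groups}(i). After two examples, we proceed in three steps. We first show that the lists in these theorems are exchangeable. We then use exchangeability to merge two assignments. Finally, we merge a sequence of transfers, one for each threshold.

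\subsection{Two illustrative examples}

In both examples there are four deficit schools and one surplus school, whose surplus is $|T|$. An inseparable group can move to $d_1$ or $d_2$. One single can move to $d_2$ or $d_3$, and another to $d_2$ or $d_4$.

\medskip
\noindent{\sc Example 1.} The group is a couple and the initial deficits are $(3,5,2,2)$. If the couple could be split, the planner would achieve $(2,2,2,2)$. This is the fractional optimum, and it is its own rounding. It is not achievable, because the deficit of $d_1$ must be $1$ or $3$. Sending both singles to $d_2$ and moving the couple gives $(1,3,2,2)$ or $(3,1,2,2)$, and both are Lorenz dominant.

The achievable set omits the midpoint of these two vectors, so it is not the set of integer points of any convex set. It is not a jump system either. The unit step from $(1,3,2,2)$ to $(1,2,2,2)$ leaves the set, and no second unit step towards $(3,1,2,2)$ returns to it.

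\medskip
\noindent{\sc Example 2.} The group has three members and the initial deficits are $(3,4,2,2)$. Both $(0,2,2,2)$ and $(3,1,1,1)$ are achievable. To dominate the first, a transfer must send the group to $d_1$. The other three deficits then add up to at least $6$, whereas $\Top_3(3,1,1,1)=5$. Hence no transfer is Lorenz dominant.

\subsection{Regular lists are exchangeable}

Call a school $a$ {\sl easy} for a couple if $\{a,a'\}$ or $\{a,b'\}$ is acceptable whenever $\{a,b\}$ and $\{a',b'\}$ are. A regular list is strongly regular precisely when all surplus schools are easy. Note also that a $\mu$-exchangeable list remains so if $\mu$ is increased.

\begin{prop}[Exchange]
\label{pr:lists}
\mbox{}
\begin{enumerate}
\item[(a)] A town list of a group with at most $m$ members is $m$-exchangeable. In particular, every list of a single is $1$-exchangeable.
\item[(b)] A regular list of a couple is $\mu$-exchangeable, where $\mu_v=1$ if $v$ is easy and $\mu_v=2$ otherwise.
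\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix the target $y$. Let $r(y)=0$, and for $x\ne y$ let $r(x)$ be the number of schools used by $x$. Suppose $x_v>y_v$. If $x$ uses only $v$, take $x'=y$. Otherwise, obtain $x'$ by moving all members at $v$ to another school used by $x$. The group stays within the same town, and $r$ falls.

(b) Fix the target $y=\{a',b'\}$. Let $r(y)=0$, and let $r(x)=1$ if $x\ne y$ has a school in common with $y$. If $x$ has no school in common with $y$, let $r(x)=2$ if $x$ uses one school and $r(x)=3$ if it uses two. Suppose $x_b>y_b$, and write $x=\{a,b\}$.

\noindent{\sc Case A:} $r(x)=1$. Then $y$ is obtained from $x$ by moving one teacher, who must be at $b$. Take $x'=y$.

\noindent{\sc Case B:} $r(x)\ge2$, and $\{a,a'\}$ or $\{a,b'\}$ is acceptable. Take this posting as $x'$. One teacher leaves $b$, and $r(x')\le1$.

\noindent{\sc Case C:} $r(x)\ge2$, and neither is acceptable. Then $a$ is not easy, and $\{a,a\}$ is acceptable by regularity. If $a\ne b$, take $x'=\{a,a\}$. One teacher leaves $b$, and $r$ falls from $3$ to $2$. If $a=b$, take $x'=y$. Two teachers leave $b$, which is allowed since $\mu_b=2$.
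\end{proof}

\subsection{Merging two assignments}

Suppose one assignment keeps all deficits above certain floors. The next proposition brings any other assignment above these floors, while limiting the amount by which it overshoots them.

\begin{prop}[Merging]
\label{pr:merge}
Suppose all lists are $\mu$-exchangeable. Let $\sigma$ and $\tau$ be assignments, and let $\ell\in\Z^N$ satisfy $\ell\le h^\tau$. Then there is an assignment $\rho$ such that
\begin{equation}
\label{eq:merge}
\ell_v\le h^\rho_v\le\max\{h^\sigma_v,\ \ell_v+\mu_v-1\}\qquad\forall~v\in N.
\end{equation}
\end{prop}

\begin{proof}
For each group $g$, let $r_g$ be the function in Definition \ref{def:exch} for the target $\tau^g$. Start with $\rho=\sigma$, and repeat the following step as long as some school $v$ has $h^\rho_v<\ell_v$. Since $h^\rho_v<h^\tau_v$, school $v$ has more teachers under $\rho$ than under $\tau$. Hence some group $g$ has $\rho^g_v>\tau^g_v$. Replace $x=\rho^g$ by the posting $x'$ of Definition \ref{def:exch}.

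Each step lowers the non-negative integer $\sum_g r_g(\rho^g)$. The process therefore stops, and at that point the lower bounds in (\ref{eq:merge}) hold.

The upper bounds hold at the start. A step at $v$ does not raise the deficit of any other school. The deficit of $v$ is at most $\ell_v-1$ before the step, and rises by at most $\mu_v$. Thus every step preserves the upper bounds.
\end{proof}

\subsection{The threshold algorithm}

The {\sl excess} of a vector $\gamma\in\mathbb R^D$ over a threshold $t$ is
\[
\Phi_t(\gamma):=\sum_{d\in D}(\gamma_d-t)^+=\gamma(D)-\sum_{d\in D}\min\{\gamma_d,t\}.
\]
For all $k$ and $t$,
\begin{equation}
\label{eq:top}
\Top_k(\gamma)\le kt+\Phi_t(\gamma),
\end{equation}
with equality when $t$ is the $k$-th largest coordinate of $\gamma$. Taking $t$ to be the $k$-th largest coordinate of $\gamma'$ yields the following standard fact \citep[see][]{MO}.

\begin{fact}
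\label{fa:excess}
If $\gamma,\gamma'\in\Z_+^D$ and $\Phi_t(\gamma)\le\Phi_t(\gamma')$ for all integers $t\ge0$, then $\gamma\lord\gamma'$.
\end{fact}

For each integer $t\ge0$, choose a transfer $\tau_t$ that minimizes $\Phi_t(\beta^\sigma)$ over all transfers $\sigma$, and call the minimum $\phi_t$. The minimum exists because the initial assignment is a transfer. The algorithm starts at $\bar t:=\max_{d\in D}\beta_d$, with $\sigma_{\bar t}$ equal to the initial assignment. For $t=\bar t-1,\ldots,0$, it obtains $\sigma_t$ by applying Proposition \ref{pr:merge} with
\[
\sigma=\sigma_{t+1},\qquad\tau=\tau_t,\qquad\ell_v=\min\{h^{\tau_t}_v,t\}\quad\forall~v\in N.
\]
Its output is $\sigma^\star:=\sigma_0$.

\begin{prop}[Lorenz dominance]
\label{pr:dom}
Suppose all lists are $\mu$-exchangeable, and let $e_d:=(\mu_d-2)^+$ for $d\in D$. Then $h^{\sigma^\star}_s\le\mu_s-1$ for all $s\in S$, $h^{\sigma^\star}_d\ge0$ for all $d\in D$, and
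\[
(\beta^{\sigma^\star}-e)^+\lord\beta^\sigma\qquad\text{for every transfer }\sigma.
\]
\end{prop}

\begin{proof}
We prove by downward induction on $t$ that
\begin{align}
&h^{\sigma_t}_s\le\mu_s-1\quad\forall~s\in S,\qquad h^{\sigma_t}_d\ge0\quad\forall~d\in D,\label{eq:inv1}\\
&\Phi_j(\beta^{\sigma_t}-e)\le\phi_j\quad\text{for all integers }j\ge t.\label{eq:inv2}
\end{align}
Both hold for $t=\bar t$, where the left side of (\ref{eq:inv2}) is zero. Suppose they hold for $t+1$, where $t\ge0$.

\smallskip
\noindent{\sl Staffing constraints.} Since $\tau_t$ is a transfer, we have $\ell_s=h^{\tau_t}_s\le0$ for $s\in S$ and $0\le\ell_d\le t$ for $d\in D$. Hence (\ref{eq:inv1}) follows from (\ref{eq:merge}) and the induction hypothesis.

\smallskip
\noindent{\sl Thresholds $j\ge t+1$.} For $d\in D$ we have $\ell_d+\mu_d-1-e_d\le t+1$. The upper bound in (\ref{eq:merge}) therefore gives
\[
\beta^{\sigma_t}_d-e_d\le\max\{\beta^{\sigma_{t+1}}_d-e_d,\ t+1\}.
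\]
It follows that $\Phi_j(\beta^{\sigma_t}-e)\le\Phi_j(\beta^{\sigma_{t+1}}-e)\le\phi_j$.

\smallskip
\noindent{\sl The threshold $j=t$.} On $S$, the lower bound in (\ref{eq:merge}) gives $h^{\sigma_t}(S)\ge h^{\tau_t}(S)$. The sum over all of $N$ is the same for every assignment, so $\beta^{\sigma_t}(D)\le\beta^{\tau_t}(D)$. On $D$, the lower bound gives $\min\{\beta^{\sigma_t}_d,t\}\ge\min\{\beta^{\tau_t}_d,t\}$. Consequently,
\[
\Phi_t(\beta^{\sigma_t})=\beta^{\sigma_t}(D)-\sum_{d\in D}\min\{\beta^{\sigma_t}_d,t\}
\le\beta^{\tau_t}(D)-\sum_{d\in D}\min\{\beta^{\tau_t}_d,t\}=\phi_t.
\]
Since $e\ge0$, this completes the induction.

\smallskip
Taking positive parts does not change the excess over a threshold $j\ge0$. The proposition now follows from (\ref{eq:inv1}) and (\ref{eq:inv2}) for $t=0$, together with Fact \ref{fa:excess}.
\end{proof}

The existence results follow from Propositions \ref{pr:lists} and \ref{pr:dom}. For Theorem \ref{th:main}(i), take $\mu=1$ on $S$ and $\mu=2$ on $D$. For Theorem \ref{th:main}(ii), take $\mu=2$ everywhere. For Theorem \ref{th:groups}(i), take $\mu=m$ everywhere.

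\begin{remark}\rm
Under the hypothesis of Theorem \ref{th:main}(i), the output attains every $\phi_t$. Since $\sum_d\gamma_d^2=\Phi_0(\gamma)+2\sum_{t\ge1}\Phi_t(\gamma)$ for $\gamma\in\Z_+^D$, any transfer that minimizes the sum of squared deficits is Lorenz dominant. The planner thus needs to solve only one integer program.

Unlike in MSSSY, however, there is no polynomial algorithm unless ${\rm P}={\rm NP}$. It is NP-hard to orient a graph with edge weights $1$ and $2$ so as to minimize the largest weighted outdegree \citep{AJMOZ}. Make each non-isolated vertex a school whose deficit is its weighted degree. Make each edge a single or a couple, according to its weight, with its two endpoints as one-school towns and with solo moves allowed. Let everybody start at one school with surplus $|T|$. A Lorenz dominant transfer moves all teachers. Direct each edge towards the school that receives it. The remaining deficits are then the weighted outdegrees, so this orientation is optimal.
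\end{remark}

\section{Weaker conditions and smaller allowances do not work}
\label{sec:lower}

This section proves Theorem \ref{th:converse} and Theorem \ref{th:groups}(ii). We repeatedly use the fact that a $(p,q)$-dominant assignment $\sigma^\star$ satisfies
\begin{equation}
\label{eq:loss}
\Top_k(\beta^{\sigma^\star})\le\Top_k(\beta^\sigma)+qk\qquad\text{for all $k$ and all transfers $\sigma$.}
\end{equation}

\subsection{The conditions on lists}

The idea is to spread the initial deficits so far apart that no assignment can change their order. Lorenz dominance then becomes the kind of dominance by which \citet{Gale} characterized matroids.

\medskip
\noindent{\sc Proof of Theorem \ref{th:converse}:}
In both parts there are acceptable pairs $\{a,b\}$ and $\{a',b'\}$ such that neither $\{a,a'\}$ nor $\{a,b'\}$ is acceptable. If the list is not regular, choose them so that $\{a,a\}$ is also unacceptable. Otherwise choose them so that $a\in S$. Note that $a\notin\{a',b'\}$. Let $W$ be the set consisting of $a$, $a'$ and $b'$.

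Take $n$ copies of the couple, whose initial posting is $o$. For each $s\in S$, set $\alpha_s=no_s$, and add a new deficit school $\hat s$ and $2n$ singles who start at $s$ and can move only to $\hat s$. For an original deficit school $d$, put $\hat d=d$. The initial deficit of $\hat v$ is $6n$ if $v=a$, $4n$ if $v\in W\setminus\{a\}$, and $2n$ otherwise.

Given an assignment and an original school $v$, let $z_v$ be the number of spouses posted at $v$, and let $y_v$ be the number of teachers posted at $\hat v$. Then $y_d=z_d$ for an original deficit school $d$, and the deficit of $s\in S$ is $y_s-z_s$. Since $0\le y_v\le2n$, no deficit is ever overfilled, and the initial order of the deficits is never reversed. We obtain three consequences.
\begin{itemize}
\item Any acceptable postings of the couples extend to a transfer with $y=z$.
\item In a $(c,c)$-dominant assignment, $y_v\le z_v+c$ for all $v$.
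\item Up to additive constants, $\Top_1$ equals $-y_a$ and $\Top_{|W|}$ equals $-y(W)$.
\end{itemize}
Posting all couples at $\{a,b\}$ gives a transfer with $y_a\ge n$. Posting them all at $\{a',b'\}$ gives a transfer with $y(W)=2n$.

\smallskip
\noindent{\sc Case A:} The list is not regular. Then no acceptable pair that contains $a$ lies within $W$. Every acceptable posting $x$ thus has $x_a+x(W)\le2$, and so $z_a+z(W)\le2n$. By (\ref{eq:loss}), a $(c,c)$-dominant assignment has $y_a\ge n-c$ and $y(W)\ge2n-3c$. Hence
\[
3n-4c\le y_a+y(W)\le2n+4c,
\]
which is impossible for $n>8c$. This proves (ii). With $n=1$ and $c=0$, it also proves (i) for such lists.

\smallskip
\noindent{\sc Case B:} The list is regular, and $a\in S$. Take $n=1$ and delete one of the two singles at $a$, so that $y_a\le1$. There is still a transfer with $y_a=1$ and a transfer with $y(W)=2$. A Lorenz dominant transfer must therefore have $y_a=1$, and $y_{a'}\ge1$ or $y_{b'}\ge1$. Since $y\le z$, the couple is posted at $\{a,a'\}$ or $\{a,b'\}$, a contradiction. \hfill$\blacksquare$

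\subsection{The allowance at surplus schools}

\begin{prop}
\label{pr:surplus}
Let $m\ge2$, $0\le p<m-1$ and $q\ge0$. There is a problem with inseparable groups of sizes $m-1$ and $m$ that has no $(p,q)$-dominant assignment.
\end{prop}

\begin{proof}
Take $n>3q$ surplus schools, each with surplus $m$. Each employs a small group of size $m-1$ that can move only to $d_1$, and a large group of size $m$ that can move only to $d_2$. The initial deficits are $(2mn,mn)$. Moving all small groups is a transfer with largest deficit $(m+1)n$. Moving all large groups is a transfer with total deficit $2mn$.

In a $(p,q)$-dominant assignment no school releases both groups, since its deficit would be $m-1>p$. Suppose $j$ schools release their large group. Then the deficit of $d_1$ is at least $(m+1)n+j$, and the total deficit of $d_1$ and $d_2$ is at least $2mn+n-j$. By (\ref{eq:loss}), $j\le q$ and $n-j\le2q$. This contradicts $n>3q$.
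\end{proof}

\subsection{The allowance at deficit schools}

This bound needs a larger construction. We arrange the schools in layers whose sizes grow geometrically and whose deficits fall slowly. To keep the largest deficit low, the planner must leave a sizeable fraction of some layer without any new teacher. These schools far outnumber those whose initial deficits are two or more steps higher, and we compare with a transfer that serves them all.

\begin{prop}
\label{pr:deficit}
Let $m\ge3$, $p\ge0$ and $0\le q<m-2$. There is a problem with inseparable groups of sizes $m-1$ and $m$ that has no $(p,q)$-dominant assignment.
\end{prop}

\begin{proof}
Let $\theta:=m/(m-1)$, and choose a positive integer $R$ such that
\begin{equation}
\label{eq:R}
2m^3R\,\theta^{-R}<m-2-q.
\end{equation}
There are $K:=(m-1)R$ layers. Let $n_1\ge4K$ be a multiple of $(m-1)^K$. For $i=1,\ldots,K$, define the integers
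\[
n_i:=\theta^{i-1}n_1,\qquad f_i:=m-1-\Big\lfloor\frac{i-1}{R}\Big\rfloor.
\]
Thus $mn_i=(m-1)n_{i+1}$, $f_i=m-1$ for $i\le R$, and $f_K=1$.

Layer $i$ consists of a {\sl hub} $H_i$ with deficit $(m-1)n_i$, and $n_i$ {\sl ordinary} schools, each with deficit $f_i+m-1$. For each ordinary school $u$ in layer $i$, there is a small group of size $m-1$ that can move to $u$ or $H_i$. If $i<K$, there is also a large group of size $m$ that can move to $u$ or $H_{i+1}$. All groups start at one school with surplus $|T|$.

We use two transfers as benchmarks.
\begin{itemize}
\item Transfer $\sigma'$ sends all small groups to hubs and all large groups to ordinary schools. Every hub is left with deficit $0$. An ordinary school in layer $i$ is left with $f_i-1$ if $i<K$, and with $m$ if $i=K$. Hence $\Top_1(\beta^{\sigma'})=m$.
\item Transfer $\sigma''$ sends all small groups to ordinary schools and all large groups to hubs. Hub $H_1$ is left with $(m-1)n_1$, the other hubs with $0$, and an ordinary school in layer $i$ with $f_i$.
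\end{itemize}

Suppose $\sigma^\star$ is $(p,q)$-dominant. Call an ordinary school {\sl unserved} if it receives no teacher under $\sigma^\star$. In layer $i$, let $\varepsilon_i$ be the fraction of ordinary schools that are unserved, and let $\lambda_i$ be the fraction of small groups that go to $H_i$. Comparing with $\sigma'$ in (\ref{eq:loss}) gives
\begin{equation}
\label{eq:max}
\beta^{\sigma^\star}_d\le m+q<2(m-1)\qquad\forall~d\in D.
\end{equation}
An unserved school in one of the first $R$ layers would have deficit $2(m-1)$. Hence $\varepsilon_i=0$ for $i\le R$.

\smallskip
\noindent{\sl Some layer has many unserved schools.} The deficit of $H_1$ is $(m-1)n_1(1-\lambda_1)$. Now let $i<K$. An ordinary school in layer $i$ whose small group goes to $H_i$ is either unserved or receives its large group. So at most $(1-\lambda_i+\varepsilon_i)n_i$ large groups go to $H_{i+1}$. The deficit of $H_{i+1}$ is therefore at least
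\[
(m-1)n_{i+1}(1-\lambda_{i+1})-mn_i(1-\lambda_i+\varepsilon_i)=(m-1)n_{i+1}(\lambda_i-\varepsilon_i-\lambda_{i+1}).
\]
Layer $K$ has no large groups, so $\varepsilon_K\ge\lambda_K$. Together with (\ref{eq:max}), these observations give
\[
1-\lambda_1<\frac2{n_1},\qquad\lambda_i-\varepsilon_i-\lambda_{i+1}<\frac2{n_1}\quad(i<K),\qquad\lambda_K-\varepsilon_K\le0.
\]
Adding them yields $1-\sum_i\varepsilon_i<2K/n_1\le1/2$. We can thus fix a layer $i$ with $\varepsilon_i>1/(2K)$, and necessarily $i>R$. Let $k:=\varepsilon_in_i$ be the number of its unserved schools. Then
\begin{equation}
\label{eq:low}
\Top_k(\beta^{\sigma^\star})\ge k(f_i+m-1).
\end{equation}

\smallskip
\noindent{\sl Comparison with $\sigma''$.} We bound the excess of $\beta^{\sigma''}$ over $f_i+1$. Hub $H_1$ contributes at most $(m-1)n_1\le(m-1)n_{i-R}$, and the other hubs contribute nothing. An ordinary school in layer $j$ contributes at most $m$. It contributes nothing unless $f_j\ge f_i+2$, which requires $j<i-R$. Since $\sum_{j<i-R}n_j\le n_{i-R}/(\theta-1)=(m-1)n_{i-R}$, we get
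\[
\Phi_{f_i+1}(\beta^{\sigma''})\le m^2n_{i-R}=m^2\theta^{-R}n_i\le2Km^2\theta^{-R}k<(m-2-q)k.
\]
The last inequality uses $K\le mR$ and (\ref{eq:R}). By (\ref{eq:top}),
\[
\Top_k(\beta^{\sigma''})+qk<k(f_i+1)+(m-2)k=k(f_i+m-1).
\]
Together with (\ref{eq:low}), this contradicts (\ref{eq:loss}).
\end{proof}

Propositions \ref{pr:surplus} and \ref{pr:deficit} establish Theorem \ref{th:groups}(ii).

\section{Strategy-proofness}
\label{sec:SP}

Suppose now that lists are private information, while the groups and their initial postings are known. All groups are singles or couples, and the true and reported lists of couples are strongly regular. As in MSSSY, preferences have three indifference classes. A group likes best the acceptable postings other than its initial one, then its initial posting, and last the unacceptable postings.

Fix a strict order on all profiles of postings, independently of the reports. Consider the mechanism that selects the first Lorenz dominant transfer in this order. It is well defined by Theorem \ref{th:main}(i). With existence in hand, the incentive argument of MSSSY applies, and it covers coalitions as well.

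\begin{prop}
No non-empty set of groups can misreport their lists so that each of them is strictly better off.
\end{prop}

\begin{proof}
Suppose some set can. Let $\sigma$ be the outcome at the true profile and $\sigma'$ the outcome after the misreport. Each group in the set has its initial posting under $\sigma$ and a truly acceptable new posting under $\sigma'$. Hence $\sigma\ne\sigma'$, and both are transfers at both profiles. Their deficit vectors then Lorenz dominate each other, so both transfers are Lorenz dominant at both profiles. Each must precede the other in the fixed order, which is impossible.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Separate quotas for couples}

The extra teacher in Theorem \ref{th:main}(ii) is needed because singles and couples compete for the same surplus. It can be dropped when they do not.

\begin{prop}
\label{pr:quota}
Suppose every group is a single or a couple with a regular list. Suppose also that each surplus school $s$ satisfies at least one of the following conditions:
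\begin{enumerate}
\item[(a)] no couple accepts $\{s,s\}$;
\item[(b)] every acceptable posting of every group places an even number of teachers at $s$;
\item[(c)] at most $\alpha_s$ teachers of $T$ start at $s$.
\end{enumerate}
Then some transfer is Lorenz dominant.
\end{prop}

\begin{proof}
At schools that satisfy (b), round $\alpha_s$ down to an even number. This does not change the set of transfers, and it preserves (c) wherever (c) holds. A school that satisfies (a) is easy for every couple, by regularity. Apply Proposition \ref{pr:dom} with $\mu=1$ at these schools and $\mu=2$ elsewhere. Under (a), we get $h^{\sigma^\star}_s\le0$ directly. Under (b), $h^{\sigma^\star}_s$ is even and at most $1$. Under (c), every assignment $\sigma$ has $h^\sigma_s\le0$. Hence $\sigma^\star$ is a transfer.
\end{proof}

For instance, suppose each couple starts at one school and can only move together to a town of deficit schools, and singles can only move to deficit schools. Let each surplus school announce separately how many singles and how many couples it can release. We may then treat it as two schools, one satisfying (a) and the other (b). A Lorenz dominant transfer exists for any such quotas.

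\subsection{Unequal workloads}

An inseparable group of size two can also be read as one full-time teacher, and a single as a half-time teacher. More generally, consider jobs of sizes $1$ and $2$, each of which must be placed on one of a given non-empty set of machines. Machine $d$ has an integer initial load $b_d$.

\begin{prop}
There is a placement whose load vector is majorized by that of every other placement. It minimizes all symmetric convex functions of the loads simultaneously.
\end{prop}

\begin{proof}
Treat machines as deficit schools, and jobs as inseparable groups that start at one school with surplus $|T|$. Put $\beta_d=C-b_d$, where the integer $C$ is so large that no deficit can be overfilled. Proposition \ref{pr:quota} gives a Lorenz dominant transfer $\sigma^\star$. It minimizes the total deficit, so it places all jobs. All placements have the same total deficit, so $\beta^{\sigma^\star}$ is majorized by the deficit vector of every placement. The load vector of a placement $\sigma$ is $C{\bf 1}-\beta^\sigma$, and the map $\gamma\mapsto C{\bf 1}-\gamma$ preserves majorization.
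\end{proof}

\citet{AAWY} showed that jobs of equal size admit a placement that is optimal in all $\ell_p$ norms at once. Example 2 shows that the proposition fails once jobs of size $3$ are allowed.

\section{Other related literature}
\label{sec:lit}

For divisible resources, \citet{Megiddo} constructs lexicographically optimal flows, and \citet{DR} prove that the core of a convex game has a Lorenz dominant point. \citet{Otsuka} studies the egalitarian solution of convex games with integer payoffs. \citet{BM} obtain Lorenz dominant random matchings under dichotomous preferences. \citet{BEF} obtain Lorenz dominant allocations of indivisible goods under matroid rank valuations. In all these settings the efficient outcomes form a base polyhedron or an M-convex set, which is the property that couples remove.

Where a Lorenz dominant outcome need not exist, \citet{AERW} and \citet{GM} look for one outcome that is within a multiplicative factor of the optimum for many objectives. Their guarantees come with efficient algorithms. Ours concern existence, and are additive because they count teachers to be hired.

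The idea of accommodating couples through small changes in capacities is due to \citet{NV}, whose objective is stability. \citet{CMMT} show that changing each capacity by at most one suffices for stability under restrictions on the couples' preferences. \citet{CMV} combine near-feasibility with approximate group fairness. These papers do not ask for an outcome that is best for all increasing convex loss functions at once. Theorems \ref{th:main} and \ref{th:converse} identify the couples for which such an outcome can be guaranteed.

\end{document}
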